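\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Efimov effect for two fermions and a third particle]
{A short proof of the Efimov effect for two identical fermions and a third particle}
\author{Claude}
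\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two identical fermions of mass one and a third particle of mass $m$ move in $\R^3$ and interact through attractive pair potentials. No pair is bound, and each fermion has a zero-energy resonance with the third particle. Basti and Teta proved that there are finitely many negative eigenvalues if $m>m_*\simeq (13.607)^{-1}$, and that for $m<m_*$ the number of eigenvalues below $z<0$ is asymptotic to $\Cc(m)\,|\log|z||$, with explicit bounds on $\Cc(m)>0$. We give a short self-contained proof of this theorem. One comparison of quadratic forms reduces both cases to an operator that is diagonalized by Fourier series. Faddeev equations, expansions of the interacting two-body resolvent and Szeg\H{o}-type theorems are not needed. The proof works for bounded, integrable, even potentials.
\end{abstract}

\maketitle

\section{Introduction}

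Short-range forces that are too weak to bind two particles in $\R^3$ may give three particles infinitely many bound states. This is the Efimov effect \cite{Ef70}, and it requires at least two of the pairs to have a zero-energy resonance. Far outside the range of the forces a resonant pair has no length scale, so the three-particle problem becomes scale invariant. One therefore expects the number $N(z)$ of eigenvalues below $z<0$ to grow like $|\log|z||$ as $z\to0^-$, with a coefficient that depends only on masses and statistics. The physics is reviewed in \cite{NE}.

The existence of infinitely many eigenvalues was proved by Yafaev \cite{Ya} through symmetrized Faddeev equations, and then by Ovchinnikov and Sigal \cite{OS} and Tamura \cite{Ta91} through variational arguments. The logarithmic law is due to Sobolev \cite{So} and Tamura \cite{Ta93}. Gridnev \cite{Gr} adapted the Faddeev approach to three fermions in the plane. More recent work treats zero-range models \cite{FFT,BFT} and four particles in the plane \cite{RS}.

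This paper concerns two identical fermions of mass one and a third particle of mass $m$. Here the Pauli principle competes with the resonance, and the effect survives only for $m$ below a critical mass $m_*$ \cite{Ef73}. The rigorous statement, Theorem~\ref{main} below, is due to Basti and Teta \cite{BT}. Their proof follows \cite{So} and quotes several lemmas from it. The Faddeev operator contains the square roots of the inverses of the operators $b_j(\kappa)$ of Section~\ref{s:two}, and these are singular at threshold. They are expanded with H\"older remainders, and four successive reductions, each controlled by compactness and continuity up to $z=0$, lead to a truncated convolution operator. Its eigenvalues are counted by a Szeg\H{o}-type theorem.

Our proof never inverts $b_j(\kappa)$. We count the negative directions of a quadratic form $Q=D-X$ whose diagonal part $D$ contains $b_j(\kappa)$ itself. The only two-body information required is then a first derivative at $\kappa=0$, given by dominated convergence, and the bound $b_j(\kappa)\ge c\min(\kappa,1)$. Both hold for all three pairs, resonant or not. On the momentum window $|z|^{1/2}/\delta<|p|<\delta$ we pass to the scale-invariant limit in one step. A small fraction of $D$ absorbs all errors, once we discard a number of dimensions that is bounded in $z$. The resonance is used only to write down trial functions, and no rate of convergence or continuity in $z$ is needed. Finally we make the limiting operator periodic in $\log|p|$, so that its eigenvalues are explicit. The result is one two-sided inequality, \eqref{final}, which contains both $m<m_*$ and $m>m_*$.

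Several ingredients are borrowed. The Birman--Schwinger matrix on triples with the appropriate antisymmetry appears in \cite{Gr}, as do the high-momentum cutoff and the use of uniform Hilbert--Schmidt bounds to discard dimensions. There, as in \cite{So,BT}, the diagonal part is subsequently inverted. The expansion of the two-body kernel at threshold is classical \cite{KS}. The limiting operator is the one in \cite{So,BT} and goes back to the zero-range problem \cite{MF}. Making it periodic is the usual circulant approximation of a Toeplitz matrix \cite{Gray}. The sign and monotonicity of its symbol were obtained in \cite{CDFMT}, and the estimate behind the explicit upper bound on $\Cc(m)$ is from \cite{BT}; we include short proofs of these facts. Our contribution is the direct comparison of forms in Sections~\ref{s:two} and~\ref{s:lead}.

Section~\ref{s:not} describes the model and states the theorem. Section~\ref{s:two} contains the two-body lemma, and Section~\ref{s:BS} introduces the form $Q$. In Section~\ref{s:lead} we compare $Q$ with its scale-invariant limit. In Section~\ref{s:proof} we count the eigenvalues of the limit and conclude.

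\section{Notation and main result}\label{s:not}

Particles $1$ and $2$ are the fermions, and particle $3$ has mass $m$. In the center-of-mass frame their momenta satisfy $p_1+p_2+p_3=0$. A pair is labelled by the index $j$ of the particle that does not belong to it. Put
\[
a=\frac1{m+1},\qquad \mu_1=\mu_2=\mu=\frac m{m+1},\qquad \mu_3=\frac12 ,
\]
and define the relative momenta of the pairs by
\[
k_1=p_2+ap_1,\qquad k_2=p_1+ap_2,\qquad k_3=\tfrac12(p_1-p_2).
\]
Each of $(k_j,p_j)$ and $(p_i,p_j)$, $i\ne j$, is a system of coordinates on $\R^6$, and all changes between these systems preserve Lebesgue measure. The kinetic energy is
\begin{equation}\label{H0}
H_0=\frac{p_1^2+p_2^2+2a\,p_1\cdot p_2}{2\mu}=\frac{k_j^2+\tau_j^2p_j^2}{2\mu_j},\qquad j=1,2,3,
\end{equation}
where $\tau_1^2=\tau_2^2=1-a^2$ and $\tau_3^2=(m+2)/(4m)$. The Hamiltonian is
\[
H=H_0+V_1+V_2+V_3\quad\text{in}\quad
\Hil=\{\psi\in L^2(\R^6)\;|\;\psi(p_1,p_2)=-\psi(p_2,p_1)\}.
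\]
Here $V_j$ acts, at fixed $p_j$, as multiplication by $v_j(x)$ in the variable $x$ conjugate to $k_j$, and $v_1=v_2$. For $j=1,2,3$ we assume:
\begin{enumerate}[$(A_1)$]
\item $v_j\in L^1(\R^3)\cap L^\infty(\R^3)$;
\item $v_j(-x)=v_j(x)$;
\item $v_j\le0$;
\item $h_j=-\frac1{2\mu_j}\Delta+v_j\ge0$ in $L^2(\R^3)$.
\end{enumerate}
The hypotheses of \cite{BT} are a special case. There $v_j$ is also required to be radial and bounded by $C(1+|x|)^{-3-\eta}$ for some $\eta>0$.

Let $u_j=|v_j|^{1/2}\in L^2\cap L^\infty$. For $\kappa\ge0$ let $K_j(\kappa)$ be the operator in $L^2(\R^3)$ with kernel
\begin{equation}\label{Kj}
\frac{\mu_j}{2\pi}\,u_j(x)\,\frac{e^{-\kappa|x-x'|}}{|x-x'|}\,u_j(x').
\end{equation}
It is Hilbert--Schmidt by $(A_1)$. Scalar products are antilinear in the first entry.

\begin{definition}
The operator $h_j$ has a zero-energy resonance if $1$ is a simple eigenvalue of $K_j(0)$ and its eigenfunction $\varphi$ satisfies $(u_j,\varphi)\neq0$. We normalize $\varphi$ by $(u_j,\varphi)=1$.
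\end{definition}

\begin{definition}
The critical mass $m_*$ is the solution of $\Lambda(m)=1$, where
\[
\Lambda(m)=\frac{2(m+1)^2}{\pi}\left(\frac1{\sqrt{m(m+2)}}-\arcsin\frac1{m+1}\right).
\]
\end{definition}

For odd $l$, with $P_l$ the Legendre polynomial, put
\begin{equation}\label{sigma}
\sigma_l(s)=\frac1{\sqrt{1-a^2}}\int_0^1 P_l(y)\,
\frac{\sinh(s\arcsin ay)}{\sinh(\pi s/2)\,\sqrt{1-a^2y^2}}\,dy ,
\end{equation}
extended by continuity to $s=0$. Lemma~\ref{l:symbol} will show that $\Lambda$ decreases strictly from $+\infty$ to $0$, and that $\sigma_l$ decreases strictly to $0$ on $[0,\infty)$. For $\lambda>0$ let $s_l(\lambda)$ be the positive solution of $\sigma_l(s)=\lambda$ if $\sigma_l(0)>\lambda$, and let $s_l(\lambda)=0$ otherwise. Set
\begin{equation}\label{Cml}
\Cc(m,\lambda)=\frac1{2\pi}\sum_{l\text{ odd}}(2l+1)\,s_l(\lambda),\qquad \Cc(m)=\Cc(m,1).
\end{equation}
For $z<0$ let $N(z)$ be the rank of the spectral projection of $H$ onto $(-\infty,z)$. The proof shows that it is finite, so $N(z)$ is the number of eigenvalues below $z$, with multiplicity.

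\begin{theorem}[Basti--Teta \cite{BT}]\label{main}
Assume $(A_1)$--$(A_4)$, and let $h_1=h_2$ have a zero-energy resonance.
\begin{enumerate}[i)]
\item If $m<m_*$, then
\[
\lim_{z\to0^-}\frac{N(z)}{|\log|z||}=\Cc(m),\qquad 0<\Cc_1(m)\le\Cc(m)\le\Cc_2(m).
\]
Here $\Cc_1(m)$ is the unique positive solution of $F_m(x):=\sigma_1(2\pi x/3)=1$, and
\[
\Cc_2(m)=\frac{l_0^2+3l_0+2}{4\pi\beta}\,\log\Big(\sqrt{\tfrac{2\pi}3}\,\alpha\Big),
\]
where
\[
\alpha=\frac{(m+1)^{3/2}}{2\sqrt{\pi}\sqrt{m(m+2)}}\log^{1/2}\Big(1+\frac2m\Big),
\qquad \beta=\frac\pi2-\arcsin\frac1{m+1},
\]
and $l_0$ is the largest odd integer smaller than $\pi\alpha^2-1/2$.
\item If $m>m_*$, then $H$ has finitely many negative eigenvalues.
\end{enumerate}
\end{theorem}

Throughout, $c$ and $C$ denote positive constants depending only on $m$ and the potentials. Further dependence is shown by subscripts.

\section{Two-particle subsystems}\label{s:two}

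Put $b_j(\kappa)=1-K_j(\kappa)$, and let $\Pi_j=(u_j,\cdot\,)\,u_j$. The following lemma is all we need to know about the pairs.

\begin{lemma}\label{l:two}
For $j=1,2,3$ we have, in operator norm,
\begin{equation}\label{exp}
b_j(\kappa)=b_j(0)+\frac{\mu_j\kappa}{2\pi}\,\Pi_j+o(\kappa)\qquad(\kappa\to0^+),
\end{equation}
and
\begin{equation}\label{coer}
b_j(\kappa)\ge c\min(\kappa,1)\qquad(\kappa\ge0).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $j$. The kernel of $(b(\kappa)-b(0))/\kappa$ is
\[
\frac{\mu}{2\pi}\,u(x)\,\frac{1-e^{-\kappa|x-x'|}}{\kappa|x-x'|}\,u(x').
\]
The middle factor lies in $[0,1]$ and tends to $1$. Since $u\in L^2$, dominated convergence gives \eqref{exp}, even in Hilbert--Schmidt norm.

For $\kappa>0$ we have $K(\kappa)=2\mu\,u(-\Delta+\kappa^2)^{-1}u$. Hence $b(\kappa)$ is nondecreasing in $\kappa$, and $b(\kappa)\ge0$ because $2\mu u^2\le-\Delta$ by $(A_4)$. By \eqref{exp}, also $b(0)\ge0$.

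We claim that $b(0)+\Pi$ is injective. Otherwise there is a real $\phi\ne0$ with $K(0)\phi=\phi$ and $(u,\phi)=0$. The first equation shows that $\phi$ vanishes where $u$ does, and the second then shows that $u\phi$ takes both signs. By \eqref{Kj},
\[
(|\phi|,K(0)|\phi|)>(\phi,K(0)\phi)=\|\phi\|^2,
\]
which contradicts $b(0)\ge0$.

Thus $b(0)+\Pi$ is nonnegative, injective, and a compact perturbation of the identity. So $b(0)+\Pi\ge c$. For small $\kappa$, \eqref{exp} now gives
\[
b(\kappa)\ge\frac{\mu\kappa}{2\pi}\big(b(0)+\Pi\big)-o(\kappa)\ge\frac{c\mu\kappa}{4\pi}.
\]
Monotonicity in $\kappa$ completes the proof of \eqref{coer}.
\end{proof}

\section{The Birman--Schwinger form}\label{s:BS}

For a bounded self-adjoint operator $A$, let $n(\lambda,A)$ be the supremum of the dimensions of the subspaces on which $(f,Af)>\lambda\|f\|^2$ for $f\ne0$. We shall use the following elementary fact twice. If $T$ is self-adjoint and Hilbert--Schmidt, it has at most $\eps^{-2}\|T\|_{\HS}^2$ eigenvalues of modulus larger than $\eps$. Hence
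\begin{equation}\label{HSfact}
|(f,Tf)|\le\eps\|f\|^2\quad\text{on a subspace of codimension at most }\eps^{-2}\|T\|^2_{\HS}.
\end{equation}

Let $\E=L^2(\R^3_p;L^2(\R^3_x))$. Define bounded operators $B_j:\E\to L^2(\R^6)$ by
\begin{equation}\label{Bj}
(B_j\xi_j)(k_j,p_j)=\frac1{(2\pi)^{3/2}}\int e^{-\ii k_j\cdot x}\,u_j(x)\,\xi_j(p_j,x)\,dx .
\end{equation}
Then $V_j=-B_jB_j^*$. The fermionic symmetry is encoded in the space
\[
\K=\{\xi=(\xi_1,\xi_2,\xi_3)\in\E^3\;|\;\xi_2=-\xi_1,\ \ \xi_3(p,-x)=-\xi_3(p,x)\}.
\]
For $z<0$ put $\kappa_j(p)=(\tau_j^2p^2+2\mu_j|z|)^{1/2}$, and for $\xi\in\K$ define
\begin{align}
D(\xi)&=\sum_j\int\big(\xi_j(p),\,b_j(\kappa_j(p))\,\xi_j(p)\big)\,dp,\label{D}\\
X(\xi)&=\sum_{i\ne j}\iint\frac{\overline{B_i\xi_i}\;B_j\xi_j}{H_0-z}\,dp_i\,dp_j .\label{X}
\end{align}
The dependence of these forms on $z$ is not displayed.

\begin{proposition}\label{p:BS}
$N(z)$ is the supremum of the dimensions of the subspaces of $\K$ on which $Q=D-X$ is negative definite.
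\end{proposition}

\begin{proof}
Exchanging the fermions swaps $(k_1,p_1)$ with $(k_2,p_2)$ and sends $(k_3,p_3)$ to $(-k_3,p_3)$. Therefore $B\xi=\sum_jB_j\xi_j$ maps $\K$ into $\Hil$, and $\psi\mapsto(B_j^*\psi)_j$ maps $\Hil$ into $\K$. So the latter map is the adjoint of $B:\K\to\Hil$, and $H=H_0-BB^*$.

Put $G=(H_0-z)^{-1/2}B$. The substitution $\psi=(H_0-z)^{-1/2}\phi$ turns the quadratic form of $H-z$ into $\|\phi\|^2-\|G^*\phi\|^2$. Hence $N(z)=n(1,GG^*)=n(1,G^*G)$, the second equality by polar decomposition. It remains to expand $\|\xi\|^2-\|G\xi\|^2$. By \eqref{H0}, the operator $B_j^*(H_0-z)^{-1}B_j$ acts at fixed $p$ as $K_j(\kappa_j(p))$. So the diagonal terms give $D(\xi)$, and the others give $-X(\xi)$.
\end{proof}

Errors will be measured in the norm
\[
\|\xi\|_*^2=\sum_j\int w(p)\,\|\xi_j(p)\|^2\,dp,\qquad w(p)=\min(|p|,1).
\]
Since $\kappa_j(p)\ge\tau_j|p|$, the bound \eqref{coer} gives, for all $z<0$,
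\begin{equation}\label{Dcoer}
D(\xi)\ge c\,\|\xi\|_*^2 .
\end{equation}

\section{Leading term of the form for small energies}\label{s:lead}

For $0<\delta<1$ and $-\delta^4<z<0$ consider the window and its logarithmic length,
\begin{equation}\label{window}
\Omega=\{p\in\R^3\;|\;|z|^{1/2}/\delta<|p|<\delta\},\qquad
L=\tfrac12|\log|z||-2|\log\delta| .
\end{equation}
In this section $o(1)$ denotes a quantity that tends to $0$ as $\delta\to0$, uniformly in $z\in(-\delta^4,0)$ and in all other variables.

Let $D_\Omega$ and $X_\Omega$ be the forms \eqref{D} and \eqref{X} with the integrals restricted to $\Omega$ and to $\Omega\times\Omega$, respectively. To $\xi\in\K$ we associate the scalar functions $g_j(p)=(u_j,\xi_j(p))$. Since $u_3$ is even and $\xi_3(p)$ is odd,
\begin{equation}\label{g}
g_1=-g_2=:g,\qquad g_3=0 .
\end{equation}
This is why the force between the fermions does not affect the limit. On the window we write $p=\delta e^{t-L}\omega$, with $0<t<L$ and $\omega\in\Sph$, and set
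\begin{equation}\label{f}
f(t,\omega)=|p|^2g(p),\qquad\text{so that}\qquad \|f\|^2=\int_\Omega|p|\,|g(p)|^2\,dp .
\end{equation}
Let $S_L$ be the operator in $L^2((0,L)\times\Sph)$ with kernel $S(t-t',\omega\cdot\omega')$, where
\begin{equation}\label{S}
S(t,y)=-\frac1{4\pi^2\sqrt{1-a^2}}\;\frac1{\cosh t+ay}.
\end{equation}

\begin{lemma}\label{l:in}
Let $\gamma=\mu\sqrt{1-a^2}/\pi$. For all $\xi\in\K$,
\begin{align}
D_\Omega(\xi)&=\sum_j\int_\Omega\big(\xi_j(p),b_j(0)\xi_j(p)\big)\,dp+\gamma\|f\|^2+o(1)\|\xi\|_*^2,\label{Din}\\
X_\Omega(\xi)&=\gamma\,(f,S_Lf)+o(1)\|\xi\|_*^2.\label{Xin}
\end{align}
\end{lemma}

\begin{proof}
On $\Omega$ we have $|z|<\delta^2p^2$ and $w(p)=|p|<\delta$. So $\kappa_j(p)=(\tau_j+o(1))|p|$, and \eqref{exp} gives
\[
b_j(\kappa_j(p))=b_j(0)+\frac{\mu_j\tau_j}{2\pi}\,|p|\,\Pi_j+o(1)\,|p| .
\]
Together with \eqref{g} and \eqref{f}, this is \eqref{Din}.

Now let $p_i,p_j\in\Omega$ with $i\neq j$. Then $|k_i|,|k_j|\le C\delta$. By dominated convergence $\|e^{\ii k\cdot x}u_j-u_j\|\to0$ as $k\to0$, so
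\[
(2\pi)^{3/2}B_j\xi_j=g_j(p_j)+o(1)\|\xi_j(p_j)\|,
\]
and likewise for $i$. Moreover $H_0\ge c(p_i^2+p_j^2)$, so $(H_0-z)^{-1}=(1+o(1))H_0^{-1}$. Put $\phi(p)=\sum_j\|\xi_j(p)\|$. Using \eqref{g} and \eqref{H0} we obtain
\[
X_\Omega(\xi)=-\frac{\mu}{2\pi^3}\iint_{\Omega\times\Omega}\frac{\overline{g(p)}\,g(q)}{p^2+q^2+2a\,p\cdot q}\,dp\,dq
+o(1)\iint_{\Omega\times\Omega}\frac{\phi(p)\phi(q)}{p^2+q^2}\,dp\,dq .
\]
In the variables \eqref{f} the first term is $\gamma(f,S_Lf)$. For the second, use the inequality $2\phi(p)\phi(q)\le\phi(p)^2p^2/q^2+\phi(q)^2q^2/p^2$. It bounds the double integral by
\[
\int_\Omega\phi(p)^2\int_{\R^3}\frac{p^2\,dq}{q^2(p^2+q^2)}\,dp
=2\pi^2\int_\Omega|p|\,\phi(p)^2\,dp\le C\|\xi\|_*^2 .\qedhere
\]
\end{proof}

The momenta outside the window cost only a bounded number of dimensions.

\begin{lemma}\label{l:out}
For each $z\in(-\delta^4,0)$ there is a subspace $\K_z\subset\K$ of codimension at most $C_\delta$ on which
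\[
|X(\xi)-X_\Omega(\xi)|\le C\delta^2\|\xi\|_*^2 .
\]
\end{lemma}

\begin{proof}
First consider the part of \eqref{X} where $|p_i|,|p_j|>1/\delta$. There $(H_0-z)^{-1}\le C\delta^2$ and $w(p_i)=w(p_j)=1$. The operator $B_j$ is bounded and commutes with functions of $p_j$. By the Cauchy--Schwarz inequality, this part is at most $C\delta^2\|\xi\|_*^2$ in modulus.

Let $A\subset\R^3\times\R^3$ be the symmetric set that remains when this region and $\Omega\times\Omega$ are removed. By \eqref{Bj}, its contribution to $X(\xi)$ is $(w^{1/2}\xi,Tw^{1/2}\xi)$. Here $T$ is the Hermitian matrix of integral operators in $\E^3$ with $T_{jj}=0$ and, for $i\ne j$,
\[
T_{ij}(p_i,x;p_j,x')=\mathbf 1_A(p_i,p_j)\,
\frac{u_i(x)\,e^{\ii k_i\cdot x}\;e^{-\ii k_j\cdot x'}u_j(x')}
{(2\pi)^3\,w(p_i)^{1/2}\,(H_0-z)\,w(p_j)^{1/2}} .
\]
Integrating out $x$ and $x'$, we find
\[
\|T\|_{\HS}^2\le C\iint_A\frac{dp\,dq}{w(p)\,w(q)\,(p^2+q^2+|z|)^2}.
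\]
By symmetry we may assume $|p|\le|q|$. On $A$ there are then two possibilities: either $|q|\ge\delta$ and $|p|\le1/\delta$, or $|q|<\delta$ and $|p|\le|z|^{1/2}/\delta$. Hence
\[
\|T\|_{\HS}^2\le C\int_{|p|\le1/\delta}\frac{dp}{w(p)}\int_{|q|\ge\delta}\frac{dq}{w(q)|q|^4}
+C\int_{|p|\le|z|^{1/2}/\delta}\frac{dp}{|p|}\int_{\R^3}\frac{dq}{|q|\,(q^2+|z|)^2}.
\]
The first product is finite and independent of $z$. The second equals $(2\pi|z|\delta^{-2})(2\pi/|z|)$, which is also independent of $z$. Apply \eqref{HSfact} with $\eps=\delta^2$, and let $\K_z$ consist of those $\xi\in\K$ for which $w^{1/2}\xi$ lies in the resulting subspace.
\end{proof}

\begin{proposition}\label{p:compare}
For each $\eps\in(0,1)$ there are $\delta$ and $C_\eps$ such that, for $-\delta^4<z<0$ and $L$ as in \eqref{window},
\[
n(1+\eps,S_L)\le N(z)\le n(1-\eps,S_L)+C_\eps .
\]
\end{proposition}

\begin{proof}
\emph{Lower bound.} Given $f\in L^2((0,L)\times\Sph)$, define $g$ by \eqref{f} on $\Omega$ and by $g=0$ elsewhere. Take
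\[
\xi=\big(g(p)\varphi(x),\,-g(p)\varphi(x),\,0\big)\in\K ,
\]
where $\varphi$ is the resonance function. Since $(u_1,\varphi)=1$, the function associated with $\xi$ is the given $f$. Also $D(\xi)=D_\Omega(\xi)$, $X(\xi)=X_\Omega(\xi)$ and $\|\xi\|_*^2=2\|\varphi\|^2\|f\|^2$. As $b_1(0)\varphi=b_2(0)\varphi=0$, Lemma~\ref{l:in} gives, for small $\delta$,
\[
Q(\xi)\le\gamma\big[(1+\eps)\|f\|^2-(f,S_Lf)\big].
\]
The map $f\mapsto\xi$ is linear and injective, so Proposition~\ref{p:BS} gives the lower bound.

\emph{Upper bound.} Write $D=\eps D+(1-\eps)D$. Estimate the first term by \eqref{Dcoer}. In the second use $D\ge D_\Omega$, then \eqref{Din} and $b_j(0)\ge0$. For $X$ use Lemma~\ref{l:out} and \eqref{Xin}. We obtain, for $\xi\in\K_z$,
\[
Q(\xi)\ge\gamma\big[(1-\eps)\|f\|^2-(f,S_Lf)\big]+\big(c\eps-o(1)\big)\|\xi\|_*^2 .
\]
Fix $\delta$ so small that the last term is nonnegative and the lower bound holds. Let $Q$ be negative definite on a subspace $M\subset\K$. Every nonzero $\xi\in M\cap\K_z$ then satisfies $(f,S_Lf)>(1-\eps)\|f\|^2$, and in particular $f\neq0$. So the linear map $\xi\mapsto f$ is injective on $M\cap\K_z$, and $\dim(M\cap\K_z)\le n(1-\eps,S_L)$. Therefore $\dim M\le n(1-\eps,S_L)+C_\delta$, and Proposition~\ref{p:BS} gives the upper bound.
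\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

It remains to count the eigenvalues of $S_L$. For $l=0,1,2,\dots$ and $s\in\R$ define
\begin{equation}\label{symbol}
\sigma_l(s)=2\pi\int_{-1}^1P_l(y)\int_\R e^{-\ii st}S(t,y)\,dt\,dy .
\end{equation}
The next lemma shows that this agrees with our earlier notation. We use two classical integrals \cite[\S1.9]{Er}, valid for $0<\theta<\pi$ and $\nu=0,1,2,\dots$:
\begin{align}
\int_\R\frac{e^{-\ii st}\,dt}{\cosh t+\cos\theta}&=\frac{2\pi\sinh(\theta s)}{\sin\theta\,\sinh(\pi s)},\label{int1}\\
c_\nu(s):=\int_\R\frac{e^{-\ii st}\,dt}{\cosh^{\nu+1}t}&=\frac{2^\nu}{\nu!}\,\Big|\Gamma\Big(\frac{\nu+1+\ii s}2\Big)\Big|^2 .\label{int2}
\end{align}
Since $|\Gamma(x+\ii y)|^2=\Gamma(x)^2\prod_{r\ge0}\big(1+y^2/(x+r)^2\big)^{-1}$ for $x>0$, each $c_\nu$ is positive and strictly decreasing in $|s|$.

\begin{lemma}\label{l:symbol}
For even $l$ we have $\sigma_l<0$. For odd $l$ the function $\sigma_l$ is given by \eqref{sigma}. It is continuous, even, positive and strictly decreasing in $|s|$, and
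\begin{align}
\sigma_l(s)&\le\sigma_1(0)=\Lambda(m),\label{max}\\
\sigma_l(s)&\le\sqrt{\frac{2\pi}{2l+1}}\;\alpha\,e^{-\beta|s|}.\label{decay}
\end{align}
The function $\Lambda(m)$ decreases strictly from $+\infty$ to $0$.
\end{lemma}

\begin{proof}
Expand $(\cosh t+ay)^{-1}$ in powers of $ay/\cosh t$. The integral $\int_{-1}^1y^\nu P_l(y)\,dy$ vanishes unless $\nu-l$ is even and nonnegative. Hence
\begin{equation}\label{series}
\sigma_l(s)=\frac{(-1)^{l+1}}{\pi\sqrt{1-a^2}}\sum_{\nu=l,\,l+2,\dots}a^\nu M_{\nu,l}\,c_\nu(s),
\qquad M_{\nu,l}=\int_0^1y^\nu P_l(y)\,dy .
\end{equation}
The series converges uniformly, as $c_\nu\le\pi$ and $|M_{\nu,l}|\le1$. The standard recurrences give
\[
yP_{l+2}'-(l+2)P_{l+2}=P_{l+1}'=yP_l'+(l+1)P_l .
\]
Multiplying by $y^\nu$ and integrating by parts over $(0,1)$, we get
\[
(\nu+l+3)\,M_{\nu,l+2}=(\nu-l)\,M_{\nu,l}.
\]
Since $M_{\nu,0},M_{\nu,1}>0$, all moments in \eqref{series} are positive, and $M_{\nu,l}\le M_{\nu,1}$ for odd $l$. This proves the claims on sign and monotonicity, and the inequality in \eqref{max}. It also shows that $\sigma_1(0)$ increases strictly with $a$ and tends to $0$ as $a\to0$.

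For odd $l$, apply \eqref{int1} with $\theta=\pi/2-\vartheta$, where $\vartheta=\arcsin ay$. Only the part of $\sinh(\theta s)$ that is odd in $y$ contributes to \eqref{symbol}. This part is $-\cosh(\pi s/2)\sinh(\vartheta s)$, and \eqref{sigma} follows. In particular
\[
\sigma_1(0)=\frac{2}{\pi a^2\sqrt{1-a^2}}\int_0^{\arcsin a}\vartheta\sin\vartheta\,d\vartheta
=\frac2{\pi a^2}\Big(\frac a{\sqrt{1-a^2}}-\arcsin a\Big)=\Lambda(m),
\]
which diverges as $a\to1$.

Finally, $\sinh(\vartheta s)/\sinh(\pi s/2)\le e^{-\beta|s|}$ for $0\le\vartheta\le\arcsin a$. Then \eqref{decay} follows from \eqref{sigma} and the Cauchy--Schwarz inequality, because
\[
\int_0^1P_l(y)^2\,dy=\frac1{2l+1},\qquad
\frac1{1-a^2}\int_0^1\frac{dy}{1-a^2y^2}=2\pi\alpha^2 .\qedhere
\]
\end{proof}

By the lemma, each $s_l(\lambda)$ is continuous in $\lambda>0$. By \eqref{decay}, only finitely many of them are nonzero, uniformly for $\lambda$ bounded away from $0$. So $\Cc(m,\lambda)$ is finite and continuous in $\lambda>0$.

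\begin{proposition}\label{p:count}
For $0<\eps<\lambda$ and $L\ge1$,
\[
2L\,\Cc(m,\lambda+\eps)-C_{\lambda,\eps}\le n(\lambda,S_L)\le 2L\,\Cc(m,\lambda-\eps)+C_{\lambda,\eps}.
\]
\end{proposition}

\begin{proof}
Let $\tilde S_L$ be the operator in $L^2((0,L)\times\Sph)$ with the periodic kernel
\[
\sum_{r\in\Z}S(t-t'+rL,\,\omega\cdot\omega').
\]
Since $|S(t,y)|\le Ce^{-|t|}$, the kernel of $\tilde S_L-S_L$ is bounded by $Ce^{-(L-|t-t'|)}$. Therefore
\[
\|\tilde S_L-S_L\|_{\HS}^2\le C\int_0^L(L-t)\,e^{-2(L-t)}\,dt\le C ,
\]
and \eqref{HSfact} gives
\[
n(\lambda+\eps,\tilde S_L)-C\eps^{-2}\le n(\lambda,S_L)\le n(\lambda-\eps,\tilde S_L)+C\eps^{-2}.
\]

The functions $e^{\ii st}Y(\omega)$, where $s\in(2\pi/L)\Z$ and $Y$ runs through an orthonormal basis of spherical harmonics, form an orthogonal basis. If $Y$ has degree $l$, the Funk--Hecke formula reads
\[
\int_{\Sph}F(\omega\cdot\omega')\,Y(\omega')\,d\omega'=2\pi\,Y(\omega)\int_{-1}^1F(y)P_l(y)\,dy .
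\]
So $e^{\ii st}Y(\omega)$ is an eigenfunction of $\tilde S_L$ with eigenvalue $\sigma_l(s)$. This eigenvalue exceeds $\lambda'>0$ exactly when $l$ is odd and $|s|<s_l(\lambda')$. The number of such $s\in(2\pi/L)\Z$ differs from $Ls_l(\lambda')/\pi$ by at most $1$. There are $2l+1$ harmonics of degree $l$, and only finitely many $l$ contribute. Hence
\[
\big|n(\lambda',\tilde S_L)-2L\,\Cc(m,\lambda')\big|\le C_{\lambda'} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\eps<1/2$, and fix $\delta$ as in Proposition~\ref{p:compare}. Then $2L=|\log|z||-4|\log\delta|$. For $z<0$ close enough to $0$, Propositions~\ref{p:compare} and~\ref{p:count} give
\begin{equation}\label{final}
\Cc(m,1+2\eps)\,|\log|z||-C_\eps\;\le\;N(z)\;\le\;\Cc(m,1-2\eps)\,|\log|z||+C_\eps .
\end{equation}

\emph{Case $m<m_*$.} Divide \eqref{final} by $|\log|z||$. Let $z\to0^-$ and then $\eps\to0$. By continuity of $\Cc(m,\cdot)$, the limit exists and equals $\Cc(m)$.

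Since $\sigma_1(0)=\Lambda(m)>1$, we have $s_1(1)>0$. The term $l=1$ of \eqref{Cml} is $3s_1(1)/(2\pi)$, which is the unique positive solution of $\sigma_1(2\pi x/3)=1$. So $\Cc(m)\ge\Cc_1(m)>0$.

By \eqref{decay}, $s_l(1)>0$ implies $2l+1<2\pi\alpha^2$, that is $l\le l_0$, and in that case
\[
s_l(1)\le\frac1\beta\log\Big(\sqrt{\tfrac{2\pi}3}\,\alpha\Big).
\]
Applied to $l=1$, this shows that $l_0\ge1$ and that the logarithm is positive. The sum of $2l+1$ over odd $l\le l_0$ is $(l_0^2+3l_0+2)/2$. Hence $\Cc(m)\le\Cc_2(m)$.

\emph{Case $m>m_*$.} Now $\Lambda(m)<1$. Choose $\eps$ with $1-2\eps>\Lambda(m)$. By \eqref{max} we have $\Cc(m,1-2\eps)=0$. So \eqref{final} shows that $N(z)$ stays bounded as $z\to0^-$.
\end{proof}

\begin{remark}
The resonance was used only in the lower bound of Proposition~\ref{p:compare}. The upper bound in \eqref{final}, and with it part ii), holds without it. For $m=m_*$, inequality \eqref{final} gives $N(z)=o(|\log|z||)$.
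\end{remark}

\begin{remark}
The operators $b_3(\kappa)$ were applied only to odd functions. For the pair of fermions one may therefore replace $(A_4)$ by the condition $b_3(0)\ge c$ on odd functions, which gives \eqref{coer} on that subspace by monotonicity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFT} G. Basti, D. Ferretti, A. Teta, \emph{A zero-range model for the Efimov effect in the Born--Oppenheimer approximation}, arXiv:2601.20762.

\bibitem{BT} G. Basti, A. Teta, \emph{Efimov effect for a three-particle system with two identical fermions}, Ann. Henri Poincar\'e \textbf{18} (2017); arXiv:1702.08832.

\bibitem{CDFMT} M. Correggi, G. Dell'Antonio, D. Finco, A. Michelangeli, A. Teta, \emph{Stability for a system of $N$ fermions plus a different particle with zero-range interactions}, Rev. Math. Phys. \textbf{24} (2012), 1250017; arXiv:1201.5740.

\bibitem{Ef70} V. Efimov, \emph{Energy levels arising from resonant two-body forces in a three-body system}, Phys. Lett. B \textbf{33} (1970), 563--564.

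\bibitem{Ef73} V. Efimov, \emph{Energy levels of three resonantly interacting particles}, Nucl. Phys. A \textbf{210} (1973), 157--188.

\bibitem{Er} A. Erd\'elyi (ed.), \emph{Tables of Integral Transforms}, Vol. I, McGraw-Hill, 1954.

\bibitem{FFT} D. Fermi, D. Ferretti, A. Teta, \emph{Rigorous derivation of the Efimov effect in a simple model}, arXiv:2306.12157.

\bibitem{Gray} R. M. Gray, \emph{Toeplitz and circulant matrices: a review}, Found. Trends Commun. Inf. Theory \textbf{2} (2006), 155--239.

\bibitem{Gr} D. K. Gridnev, \emph{Proof of the super Efimov effect}, arXiv:1405.1787.

\bibitem{KS} M. Klaus, B. Simon, \emph{Coupling constant thresholds in nonrelativistic quantum mechanics. I. Short-range two-body case}, Ann. Phys. \textbf{130} (1980), 251--281.

\bibitem{MF} R. A. Minlos, L. D. Faddeev, \emph{Comment on the problem of three particles with point interactions}, Soviet Phys. JETP \textbf{14} (1962), 1315--1316.

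\bibitem{NE} P. Naidon, S. Endo, \emph{Efimov physics: a review}, Rep. Prog. Phys. \textbf{80} (2017), 056001.

\bibitem{OS} Yu. N. Ovchinnikov, I. M. Sigal, \emph{Number of bound states of three-body systems and Efimov's effect}, Ann. Phys. \textbf{123} (1979), 274--295.

\bibitem{RS} J. Rau, M. R. Schulz, \emph{On the Efimov effect for four particles in dimension two}, arXiv:2602.05942.

\bibitem{So} A. V. Sobolev, \emph{The Efimov effect. Discrete spectrum asymptotics}, Commun. Math. Phys. \textbf{156} (1993), 101--126.

\bibitem{Ta91} H. Tamura, \emph{The Efimov effect of three-body Schr\"odinger operators}, J. Funct. Anal. \textbf{95} (1991), 433--459.

\bibitem{Ta93} H. Tamura, \emph{The Efimov effect of three-body Schr\"odinger operators: asymptotics for the number of negative eigenvalues}, Nagoya Math. J. \textbf{130} (1993), 55--83.

\bibitem{Ya} D. R. Yafaev, \emph{On the theory of the discrete spectrum of the three-particle Schr\"odinger operator}, Math. USSR-Sb. \textbf{23} (1974), 535--559.

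\end{thebibliography}

\end{document}
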